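# Diagonal hyperbolic systems with large and monotone data: uniqueness without strict hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Monneau constructed global continuous solutions of diagonal hyperbolic systems with large non-decreasing data, and asked whether these solutions are unique. We prove that they are for the system that motivated the question: the one-dimensional model of dislocation densities, with any number of slip systems. For two equations we give a uniqueness criterion, which is necessary and sufficient when the speeds are linear. When the speeds are given by an arbitrary symmetric non-negative matrix, we show that uniqueness can fail only where three speeds coincide. This covers the dislocation model under any constant applied stress, for almost every choice of slip directions. No smallness or Lipschitz bound is assumed.

**AMS Classification:** 35L45, 35A02, 35L80, 35Q74.

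**Key words:** Uniqueness, non-strictly hyperbolic systems, umbilic states, continuous solutions, dynamics of dislocation densities.

## 1 Introduction and main results

### 1.1 Setting of the problem

We study, for $t>0$ and $x\in\mathbb R$, the Cauchy problem
$$\partial_tu^i+\lambda^i(u)\,\partial_xu^i=0\quad (i=1,\dots,d),\qquad u(0,\cdot)=u_0. \tag{1.1}$$
The unknown takes its values in a compact box $U\subset\mathbb R^d$, and we write $\lambda^i_{,j}=\partial\lambda^i/\partial u^j$. El Hajj and Monneau [7] work under the following assumptions.

- **(H1)** $\lambda\in C^\infty(U)$.
- **(H2)** $\sum_{i,j}\lambda^i_{,j}(u)\xi_i\xi_j\ge0$ for all $u\in U$ and $\xi\in[0,+\infty)^d$.
- **(H3)** $u_0:\mathbb R\to U$ has non-decreasing components, and $\partial_xu_0\in L\log L(\mathbb R)$.

Note that (H2) implies $\lambda^i_{,i}\ge0$.

**Definition 1.1 (Monotone solution).** A *monotone solution* on $[0,T]$ is a continuous map $u:[0,T]\times\mathbb R\to U$ of class $W^{1,1}_{loc}$, whose components are non-decreasing in $x$, and which satisfies the equations almost everywhere.

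By [7, Theorem 1.1], under (H1)–(H3) there is a monotone solution defined for all times. It is the limit of a subsequence of vanishing viscosity approximations. On bounded time intervals, its modulus of continuity and the $L\log L$ norm of its gradient are controlled by the data. Its uniqueness is the open question of [7]. The difficulty is that the speeds $\lambda^i$ may coincide at points where the gradient is unbounded.

### 1.2 Main results

The model of dislocation densities in [7] has speeds $\lambda(u)=Au$, with $A$ symmetric and non-negative. We show in the Appendix that this matrix has rank at most one. Our first result therefore answers the question for that model.

**Theorem 1.2 (Uniqueness for dislocation densities).** *Let $d\ge1$, $a\in\mathbb R^d$ and*
$$\lambda^i(u)=a_i\sum_{j=1}^d a_ju^j. \tag{1.2}$$
*Then two monotone solutions of (1.1) with the same initial data coincide. In particular, under (H3) there is exactly one global monotone solution.*

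**Theorem 1.3 (Two equations).** *Let $d=2$, and assume (H1) and $\lambda^1_{,1},\lambda^2_{,2}\ge0$.*

*i) Suppose that at every state of $U$ where $\lambda^1=\lambda^2$ we have*
$$\lambda^1_{,2}<\lambda^2_{,2}\qquad\text{or}\qquad\lambda^2_{,1}<\lambda^1_{,1}. \tag{1.3}$$
*Then two monotone solutions with the same initial data coincide.*

*ii) Let $\lambda(u)=Au$ and $U=[-1,1]^2$. Then uniqueness holds for all data satisfying (H3) if and only if $A_{12}\le A_{22}$ or $A_{21}\le A_{11}$.*

Part (i) applies to the example with crossing eigenvalues in [7], namely $\lambda=(\cos u^2,\,u^1\sin u^2)$ on $[1,2]\times[-\frac\pi2,\frac\pi2]$. It also applies to the Riemann invariants of a polytropic gas with any exponent greater than one, vacuum included. Part (ii) shows that (H1)–(H3) alone do not suffice for uniqueness.

For the last theorem we allow an external force:
$$\partial_tu^i+\big((Au)_i+\ell^i(t)\big)\partial_xu^i=0. \tag{1.4}$$
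We consider two settings.

- *On the line*, $\ell$ is a given continuous function and $u$ is as in Definition 1.1.
- *In the periodic setting*, the condition $u\in U$ is replaced by the 1-periodicity in $x$ of $u-\kappa x$, where $A\kappa=0$. The force is $\ell(t)=\ell_0(t)+Q\int_0^1u(t,x)\,dx$, with a given continuous $\ell_0$ and a given matrix $Q$.

**Theorem 1.4 (Symmetric non-negative matrices).** *Let $A$ be symmetric and non-negative. In either setting, let $u,\tilde u$ be monotone solutions of (1.4) on $[0,T]$ with the same initial data. Suppose that there is no point of $[0,T)\times\mathbb R$ at which three of the speeds $(Au)_i+\ell^i$ are equal. Then $u=\tilde u$.*

The key to Theorems 1.2 and 1.3 is that a point where all speeds coincide emits a ray that no wave can cross. Near such a ray we have no stability estimate. Instead we prove that the components agree one at a time, starting with the one that leaves the ray fastest. Theorem 1.4 rests on a different idea, which couples an $L^\infty$ estimate for pairs of equal speeds with a weighted flux estimate for the other waves.

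**Remark 1.5 (Stability).** Suppose that (H1)–(H3) and uniqueness hold. The compactness proved in [7] then shows that the whole family of viscous approximations converges in $L^1_{loc}$. It also shows that solutions converge locally uniformly whenever their data converge uniformly, with gradients bounded in $L\log L$.

### 1.3 Application to dislocation densities

The models and the geometric condition (G) used below are described in the Appendix. Condition (G) holds for almost every choice of slip directions.

**Corollary 1.6 (Any number of slip systems).**

*i) Without applied stress, the non-periodic model has exactly one global monotone solution for each datum satisfying (H3).*

*ii) Under (G), the same is true for every constant applied stress.*

*iii) Under (G), two monotone solutions of the periodic model with the same data agree up to the first time at which the stress component $\sigma_{11}-\sigma_{22}$ vanishes.*

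We do not settle what happens to the periodic model after that time. Nor do we treat triple coincidences for general matrices $A$.

### 1.4 A brief review of some related literature

The closest work is that of El Hajj and Monneau [8]. They prove uniqueness of continuous solutions for strictly hyperbolic systems. Without strict hyperbolicity, they obtain unique Lipschitz solutions for Lipschitz data under sign conditions. For $\lambda(u)=Au$ these conditions are $A_{ij}\ge0$ for all $j\ge i$, or (H2) together with $A_{ij}\le0$ for all $i\ne j$ (see also [6]). Jourdain and Reygner [10] construct Wasserstein stable semigroups for monotone data, under uniform strict hyperbolicity.

For a single slip system, well-posedness is due to El Hajj [4] and to El Hajj and Forcadel [5]. With two or more slip systems the off-diagonal entries of $A$ have in general both signs, and all speeds coincide wherever $\sum a_ju^j=0$. None of these results then applies. In a different regime, Chen, Vasseur and Yu [2] construct non-unique continuous solutions of some $2\times2$ conservation laws by convex integration.

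Several of our tools are classical. Weights that absorb transversal interactions go back to Liu and Yang [11], and related estimates are central in Bianchini and Bressan [1] and in [8]. Lemma 2.3 is a local version of this method. The study of continuous solutions along characteristics follows Dafermos [3]. In Section 5, Step 1 is an estimate of Oleinik type, and Step 2 is in the spirit of the comparison principle of Ishii and Koike [9].

### 1.5 Organization of the paper

Section 2 contains the results on characteristics and on local uniqueness. In Section 3 we prove a uniqueness theorem for systems whose speeds can only coincide all at once. Theorems 1.2 and 1.3 are deduced from it in Section 4, and Theorem 1.4 is proved in Section 5. The Appendix deals with the dislocation models.

## 2 Characteristics and local uniqueness

Throughout the paper, $u$ and $\tilde u$ are monotone solutions, $z=u-\tilde u$, and $M$ is a constant exceeding the moduli of all speeds by at least $1$. We often use that, for any function $b$,
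$$(\partial_t+b\,\partial_x)u^l=(b-\lambda^l)\,\partial_xu^l. \tag{2.1}$$

A *characteristic* of a bounded continuous field $b$ is a solution of $X'=b(t,X)$. Characteristics *merge* at a point if two of them meet there and are distinct at all slightly earlier times.

**Lemma 2.1 (Level curves).** *Let $f\in C\cap W^{1,1}_{loc}$ be non-decreasing in $x$ and solve $\partial_tf+b\,\partial_xf=0$ on $[0,T]\times\mathbb R$.*

*i) Through every point passes a characteristic, defined on $[0,T]$, along which $f$ is constant. We call it a level curve.*

*ii) If a $C^1$ curve satisfies $X'<b(t,X)$, then $f(t,X(t))$ is non-increasing. If $X'>b(t,X)$, it is non-decreasing.*

*iii) If no merging occurs at any point of a characteristic $X$, then $f$ is constant along $X$.*

**Proof of Lemma 2.1:** Let $\eta$ be the value of $f$ at the given point, and set $X^+(t)=\sup\{x:f(t,x)\le\eta\}$. Since $|\partial_tf|\le\|b\|_\infty\partial_xf$, this function is either identically $+\infty$ or bounded.

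In the bounded case, let $\theta_\delta$ be equal to $0$ below $\eta$, equal to $1$ above $\eta+\delta$, and affine in between. For small $\delta$,
$$\frac d{dt}\int\big(1_{\{x>0\}}-\theta_\delta(f)\big)\,dx=\int b\,\partial_x\theta_\delta(f)\,dx .$$
As $\delta\to0$, the integral on the left tends to $X^+(t)$. The probability measure $\partial_x\theta_\delta(f)\,dx$ tends to the Dirac mass at $X^+(t)$. Hence $X^+$ is a characteristic.

Likewise $X^-(t)=\inf\{x:f(t,x)\ge\eta\}$ is $-\infty$ or a characteristic. If $Y$ is any characteristic through the given point, then $\max(X^-,\min(Y,X^+))$ is a level curve. This proves (i).

For (ii), suppose $X'<b$. A level curve through $(t_1,X(t_1))$ lies to the left of $X$ just before $t_1$. So $f(t,X(t))\ge f(t_1,X(t_1))$ for $t$ slightly smaller than $t_1$. As $t_1$ is arbitrary and $f$ is continuous, the claim follows. The other case is symmetric.

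For (iii), suppose that $f$ takes two values on $X$. A level curve for an intermediate value passes from one side of $X$ to the other. The first meeting is a merging. $\square$

**Lemma 2.2 (No merging).** *Assume $\lambda^k_{,k}\ge0$. If at a point $P$ the speed $\lambda^k(u)$ differs from all the others, then the characteristics of $\lambda^k(u)$ do not merge at $P$.*

**Proof of Lemma 2.2:** Let $\varepsilon_l$ be the sign of $\lambda^k-\lambda^l$ at $P$, and let $\omega=\exp(K\sum_{l\ne k}\varepsilon_lu^l)$. By (2.1), near $P$ and for $K$ large,
$$\partial_t\omega+\partial_x(\lambda^k\omega)=\omega\Big(\lambda^k_{,k}\,\partial_xu^k+\sum_{l\ne k}\big(K|\lambda^k-\lambda^l|+\lambda^k_{,l}\big)\partial_xu^l\Big)\ge0 .$$
So the integral of $\omega$ between two characteristics is non-decreasing in time. $\square$

**Lemma 2.3 (Uniqueness where the speeds are distinct).** *Let $D=\{t_0\le t\le t_1,\ \xi(t)\le x\le\zeta(t)\}$, where $\xi<\zeta$ are $C^1$ and $\zeta'=-M$. Assume that:*

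- *the speeds $\lambda^l(u)$ are pairwise distinct at every point of $D$;*
- *$z=0$ on the bottom of $D$;*
- *for each $l$, either $z^l=0$ on the left side of $D$, or $\lambda^l(u)<\xi'$ on it.*

*Then $z=0$ in $D$.*

**Proof of Lemma 2.3:** Set $r^l=\partial_xu^l+\partial_x\tilde u^l$. Let $u^{(k)}$ be the state obtained from $u$ by replacing $u^k$ with $\tilde u^k$, and let $\bar\lambda^k$ be the mean of $\lambda^k$ on the segment $[u,u^{(k)}]$. The chain rule gives
$$\partial_tz^k+\partial_x(\bar\lambda^kz^k)=\big(\lambda^k(\tilde u)-\lambda^k(u^{(k)})\big)\partial_x\tilde u^k+\sum_{l\ne k}\partial_xu^l\int_{\tilde u^k}^{u^k}\lambda^k_{,l},$$
where the last integral is along the same segment. Therefore
$$\partial_t|z^k|+\partial_x(\bar\lambda^k|z^k|)\le C_0\sum_{l\ne k}\big(|z^k|r^l+|z^l|r^k\big). \tag{2.2}$$

Let $s$ be the largest time up to which $z=0$ in $D$, and suppose $s<t_1$. Let $2\theta$ be the least gap between the speeds in $D$, and let $\varepsilon_{kl}$ be the sign of $\lambda^k-\lambda^l$ in $D$. With $K=4C_0/\theta$, define
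$$\omega^k=1-K\sum_{l\ne k}\varepsilon_{kl}\big(u^l+\tilde u^l-\psi^l(x)\big),$$
where $\psi^l$ is smooth and uniformly close to $2u^l(s,\cdot)$.

For a short time after $s$, the function $z$ is uniformly small in $D$, and $\frac12\le\omega^k\le2$. By (2.1),
$$(\partial_t+\bar\lambda^k\partial_x)\omega^k\le-K\theta\sum_{l\ne k}r^l+C .$$
The first term absorbs the right hand side of (2.2) after summation over $k$. Moreover $\bar\lambda^k>\zeta'$ on the right side, and on the left side either $z^k=0$ or $\bar\lambda^k<\xi'$. So no flux enters $D$, and
$$\Phi(t)=\sum_k\int_{\xi(t)}^{\zeta(t)}\omega^k|z^k|\,dx$$
satisfies $\Phi'\le C\Phi$ and $\Phi(s)=0$. This contradicts the choice of $s$. $\square$

## 3 Systems whose speeds coincide all at once

Let $d\ge2$. A state is *umbilic* if all the speeds are equal there. We introduce two assumptions.

- **(B1)** At every non-umbilic state, the speeds are pairwise distinct.
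- **(B2)** If a monotone solution takes an umbilic value $u_*$ at $(t_0,x_0)$, then it equals $u_*$ on the ray $x=x_0+\lambda^1(u_*)(t-t_0)$, $t\ge t_0$.

**Theorem 3.1 (Uniqueness with barriers).** *Assume (H1), (B1), (B2) and $\lambda^i_{,i}\ge0$ for all $i$. Then two monotone solutions with the same initial data coincide.*

The set of points where $u$ is umbilic is only known to be closed, and new points may enter it at any time. The proof must allow for this.

**Proof of Theorem 3.1:** Let $Z$ be this closed set. Each point of $Z$ emits a ray contained in $Z$. Two rays that meet carry the same state and have the same slope, so rays never cross.

**Step 1 (Reduction to points outside $Z$).** Suppose we know that $z=0$ outside $Z$. Given $P\in Z$, let $P'=(t',x')$ be the earliest point of $Z$ whose ray contains $P$.

If $t'>0$, then $P'$ is a limit of points outside $Z$. Otherwise $Z$ would contain a segment $\{t'-h\}\times[x'-Mh,x'+Mh]$. By the intermediate value theorem, one of the rays from this segment would pass through $P'$.

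So $z(P')=0$ in all cases, and (B2) applied to both solutions gives $z(P)=0$. We now fix $(t^*,x^*)\notin Z$ and prove that $z(t^*,x^*)=0$.

**Step 2 (The interval leading to $(t^*,x^*)$).** Each ray issued at a time $t\le t^*$ passes strictly to the left or strictly to the right of $(t^*,x^*)$. This splits $Z\cap\{t\le t^*\}$ into two closed sets $Z^-$ and $Z^+$.

Let $\alpha(t)$ be the largest point of $Z^-$ at time $t$, and $\beta(t)$ the smallest point of $Z^+$, with $\alpha=-\infty$ or $\beta=+\infty$ if there is none. Since rays do not cross, $\alpha(t)<\beta(t)$. Set
$$I(t)=\{x\in[\alpha(t),\beta(t)]:\ |x-x^*|\le1+M(t^*-t)\}.$$
This compact interval has non-empty interior, its interior does not meet $Z$, and $x^*\in I(t^*)$.

Since $Z^\pm$ are closed, $\alpha$ is upper semicontinuous and $\beta$ is lower semicontinuous. Following the rays, we also get
$$\alpha(t)\ge\alpha(s)-M(t-s),\qquad\beta(t)\le\beta(s)+M(t-s)\qquad(s\le t). \tag{3.1}$$
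By (3.1), the property "$z(t,\cdot)=0$ on $I(t)$" is preserved under increasing limits in $t$. It holds at $t=0$, so there is a largest time $\tau_0\le t^*$ at which it holds. Suppose for contradiction that $\tau_0<t^*$.

**Step 3 (Reduction to one endpoint).** Take $x_-<x_+$ in the interior of $I(\tau_0)$, and put $\zeta_\pm(t)=x_\pm\mp M(t-\tau_0)$. By semicontinuity there is $\tau_1\in(\tau_0,t^*]$ such that, for $t\in[\tau_0,\tau_1]$, the interval $[\zeta_-(t),\zeta_+(t)]$ is non-degenerate and interior to $I(t)$. By Lemma 2.3, $z=0$ on these intervals. We number the components so that $\lambda^1(u)>\dots>\lambda^d(u)$ on them.

Let $I^-(t)=I(t)\cap(-\infty,\zeta_+(t)]$. We claim that
$$z(\tau_1,\cdot)=0\quad\text{on }I^-(\tau_1). \tag{3.2}$$
The reflection $u\mapsto-u(t,-x)$ gives a system satisfying the same assumptions. So (3.2) also yields $z(\tau_1,\cdot)=0$ on $I(\tau_1)\cap[\zeta_-(\tau_1),+\infty)$, and this contradicts the choice of $\tau_0$.

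To prove (3.2), let $s$ be the largest time in $[\tau_0,\tau_1]$ at which $z=0$ on $I^-(s)$. It exists by (3.1). Suppose that $s<\tau_1$.

If the left endpoint of $I(s)$ is not in $Z$, it lies on the line $\xi(t)=x^*-1-M(t^*-t)$. Lemma 2.3 then applies between $\xi$ and $\zeta_+$ for a short time, which contradicts the choice of $s$.

So this endpoint is in $Z^-$. Both solutions equal the same state $u_*$ on its ray $x=r(t)$, and $r(t)\le\alpha(t)$. Define
$$\Omega=\{s\le t\le\tau_1,\ r(t)\le x\le\zeta_+(t)\}.$$
By monotonicity, $u^k\ge u^k_*$ and $\tilde u^k\ge u^k_*$ in $\Omega$ for all $k$.

**Step 4 (Sweeping along the $k$-th family).** Fix $k$, and assume that $z^l=0$ in $\Omega$ for all $l<k$. For $\eta>u^k_*$ and $t_1\in[s,\tau_1]$, consider the compact set
$$K(\eta,t_1)=\{(t,x)\in\Omega:\ t\le t_1,\ u^k(t,x)\ge\eta\}.$$
We prove that
$$K(\eta,t_1)\cap Z=\emptyset\quad\Longrightarrow\quad z=0\text{ on }K(\eta,t_1). \tag{3.3}$$

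By compactness, $K'=K(\eta',t_1)$ also misses $Z$ for some $\eta'\in(u^k_*,\eta)$. Each non-empty time section of $K'$ is an interval ending on $\zeta_+$. So by (B1) the order $\lambda^1>\dots>\lambda^d$ holds throughout $K'$.

Let $P=(t_P,x_P)\in K(\eta,t_1)$. We may assume $t_P>s$ and $x_P<\zeta_+(t_P)$. For $0<\epsilon<1$, take a solution on $[s,t_P]$ of
$$\xi_\epsilon'=\lambda^k(u(t,\xi_\epsilon))+\epsilon,\qquad\xi_\epsilon(t_P)=x_P .$$
These curves stay to the left of $\zeta_+$. Along a sequence $\epsilon\to0$ they converge uniformly to a characteristic $X$ of $\lambda^k(u)$.

By Lemmas 2.2 and 2.1 (iii), $u^k$ is constant along $X$ as long as $X$ stays in $K'$. Going backward from $P$, we deduce that $u^k=u^k(P)>\eta'$ along all of $X$. Hence, for some small $\epsilon$, the region between $\xi_\epsilon$ and $\zeta_+$ lies in $K'$.

On the left side of this region we have $z^l=0$ for $l<k$, and $\lambda^l\le\lambda^k<\xi_\epsilon'$ for $l\ge k$. Lemma 2.3 gives $z(P)=0$, which proves (3.3).

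**Step 5 (Induction on $k$).** We keep the assumption of Step 4, and first show that no set $K(\eta,\tau_1)$ meets $Z$.

Otherwise, let $t_1$ be the first time at which it does. Then $t_1>s$. By (3.3), $z=0$ on $K(\eta,t)$ for all $t<t_1$. Each point of $K(\eta,t_1)$ at time $t_1$ is a limit of such points, taken along a level curve of $u^k$. So $z=0$ on the section of $K(\eta,t_1)$ at time $t_1$. This section is an interval that contains $\zeta_+(t_1)$ and a point of $Z$, so it contains $I^-(t_1)$. This contradicts the choice of $s$.

It now follows from (3.3) that $z=0$ on $\Omega\cap\{u^k>u^k_*\}$.

Fix $t\in[s,\tau_1]$, and let $g$ be the largest point of $[r(t),\zeta_+(t)]$ at which $u^k(t,\cdot)=u^k_*$. We know that $z(t,\cdot)$ vanishes on $(g,\zeta_+(t)]$ and at $\zeta_+(t)$, hence also at $g$. So $\tilde u^k(t,g)=u^k_*$. By monotonicity, $u^k(t,\cdot)$ and $\tilde u^k(t,\cdot)$ both equal $u^k_*$ on $[r(t),g]$. Thus $z^k=0$ in $\Omega$.

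By induction on $k$, we get $z=0$ in $\Omega$, and in particular on $I^-(\tau_1)$ at time $\tau_1$. This contradicts $s<\tau_1$, and proves (3.2) and the theorem. $\square$

## 4 Proofs of Theorems 1.2 and 1.3

**Proof of Theorem 1.2:**

**Step 1 (Zeros of the stress are frozen).** Let $E=\sum_ja_ju^j$. For almost every $x$, the function $u(\cdot,x)$ is absolutely continuous, $\partial_xu(\cdot,x)$ is integrable, and
$$\partial_t(a_iu^i)=-E\,a_i^2\,\partial_xu^i,\qquad\partial_tE=-E\sum_ja_j^2\,\partial_xu^j .$$
So $E(\cdot,x)$ keeps its sign, $|E(\cdot,x)|$ is non-increasing, and all the $a_iu^i(\cdot,x)$ vary in the same direction. For $s\le t$ this gives
$$\sum_i|a_i|\,|u^i(t,x)-u^i(s,x)|=|E(t,x)-E(s,x)|\le|E(s,x)|. \tag{4.1}$$
By continuity, (4.1) holds for every $x$. Components with $a_i=0$ do not depend on $t$. Hence $E(s,x)=0$ implies $u(t,x)=u(s,x)$ for all $t\ge s$.

**Step 2 (Distinct coefficients).** The case $a=0$ is trivial. Otherwise, after adding a null component with coefficient $0$ if necessary, the $a_i$ take $n\ge2$ distinct values $c_1,\dots,c_n$.

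The sums $v^k=\sum_{a_i=c_k}u^i$ form a monotone solution of a system of the form (1.2), with speeds $c_kE$. Its umbilic states are those where $E=0$. It satisfies (B1), and (B2) follows from Step 1. Theorem 3.1 gives $v=\tilde v$, so $E=\tilde E$.

**Step 3 (Equal coefficients).** Let $a_i=c_k$, and let $X$ be a level curve of $v^k$. We show that $u^i$ is constant along $X$.

Until the first time $t_0$ at which $E$ vanishes on $X$, this follows from Lemma 2.2, applied to $v$, and from Lemma 2.1 (iii), applied to $u^i$. For $t\ge t_0$, Step 1 gives $u(t,X(t_0))=u(t_0,X(t_0))$. So $v^k(t,\cdot)$ has the same value at $X(t)$ and at $X(t_0)$. Since $v^k$ is a sum of non-decreasing functions, the same is true of $u^i(t,\cdot)$.

The argument applies equally to $\tilde u^i$ along the same curve. These curves cover $[0,T]\times\mathbb R$, so $u^i=\tilde u^i$. Finally, (1.2) satisfies (H2), so existence follows from [7]. $\square$

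**Proof of Theorem 1.3:** For $d=2$, assumption (B1) is automatic.

**Step 1 (Proof of (i)).** We check (B2). Let $u(t_0,x_0)=u_*$ be umbilic, with say $\lambda^1_{,2}<\lambda^2_{,2}$ at $u_*$. Let $X$ be a level curve of $u^1$ through this point, and set $\phi(t)=u^2(t,X(t))$.

When $\phi$ is slightly larger than $u^2_*$, we have $X'=\lambda^1<\lambda^2$, so $\phi$ is non-increasing by Lemma 2.1 (ii). When $\phi$ is slightly smaller than $u^2_*$, it is non-decreasing. Hence $\phi=u^2_*$ for $t\ge t_0$. So $u=u_*$ along $X$, and $X$ is the ray in (B2). Theorem 3.1 applies.

**Step 2 (Sufficiency in (ii)).** In view of (i), and up to exchanging the indices, it remains to treat the case $A_{12}=A_{22}$ and $A_{21}\ge A_{11}$. All entries of $A$ are then non-negative. So $\lambda^2(u)$ is non-decreasing in $x$, and its characteristics never merge.

Moreover $\lambda^1-\lambda^2$ depends only on $u^1$. A level curve of $u^1$ through an umbilic point is therefore also a characteristic of $\lambda^2(u)$. By Lemma 2.1 (iii), $u^2$ is constant along it. So (B2) holds again.

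**Step 3 (Necessity in (ii)).** Assume that $p=A_{21}-A_{11}$ and $q=A_{12}-A_{22}$ are positive. Set
$$\Delta=pq+pA_{22}+qA_{11}=-\det A,\qquad R=\frac{(q,p)}\Delta,\qquad\gamma=\frac{pq}\Delta .$$
Then $AR=(1,1)$. The matrix $\mathrm{diag}(R)A$ has eigenvalues $1$ and $-\gamma$, and the second has an eigenvector $V$ with $V^1>0>V^2$. A direct computation shows that
$$w(t,x)=R\,\frac xt+V\,t^\gamma$$
solves the system for $t>0$. Its component $w^2$ vanishes on a curve $x=y_+t^{1+\gamma}$, and $w^1$ vanishes on a curve $x=y_-t^{1+\gamma}$, where $y_-<0<y_+$.

On the right curve, $w^1=ct^\gamma$ with $c>0$. This curve is a characteristic of $\lambda^2$, so $(1+\gamma)y_+=A_{21}c$. Since $\gamma A_{11}<p$, we get $y_+>A_{11}c$. The line of slope $A_{11}cs^\gamma$ through the point of the curve at time $s$ therefore starts from $(y_+-A_{11}c)s^{1+\gamma}>0$.

Put $\nu=\gamma/(1+\gamma)$. It follows that, for a suitable $C_1>0$, the continuous solution of
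$$\partial_tf+A_{11}f\,\partial_xf=0,\qquad f(0,x)=C_1\max(x,0)^{\nu},$$
equals $w^1$ on the right curve. In the same way, for a suitable $C_2>0$, the continuous solution of
$$\partial_tg+A_{22}\,g\,\partial_xg=0,\qquad g(0,x)=-C_2\max(-x,0)^{\nu},$$
equals $w^2$ on the left curve.

Since $f=0$ for $x\le0$ and $g=0$ for $x\ge0$, the pair $(f,g)$ solves the system. A second solution equals $w$ between the two curves and $(f,g)$ elsewhere. The two have the same data, and they differ at $x=0$ for $t>0$.

Finally, truncate all values to $[-1,1]$. For small times this acts only outside the two curves, where a single component is non-constant. We obtain two monotone solutions with the same data, and these data satisfy (H3). $\square$

## 5 Proof of Theorem 1.4

In this section $\lambda^i=(Au)_i+\ell^i$ and $\tilde\lambda^i=(A\tilde u)_i+\tilde\ell^i$. In the periodic setting the forces $\ell$ and $\tilde\ell$ may differ. A *trapezoid* of height $\tau$ is a set
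$$\mathcal C=\{t_0\le t\le t_0+\tau,\ x_-+M(t-t_0)\le x\le x_+-M(t-t_0)\}.$$
We denote its section at time $t$ by $\mathcal C(t)$.

**Proposition 5.1 (Local estimate at a double coincidence).** *Let $P=(t_0,x_0)$. Assume that $z(P)=0$, that $\ell(t_0)=\tilde\ell(t_0)$, and that no three speeds are equal at $P$. Then there are a neighbourhood $\mathcal O$ of $P$ and a constant $C$ with the following property. Let $\mathcal C\subset\mathcal O$ be a trapezoid of height $\tau$ based at time $t_0$. If $z=0$ on its base and $|\ell-\tilde\ell|\le L(t-t_0)$ on $[t_0,t_0+\tau]$, then*
$$\int_{\mathcal C(t)}|z|\,dx\le CL\tau\,(t-t_0).$$

**Proof of Proposition 5.1:** Take $t_0=0$. We group the indices into *classes* according to their speed at $P$, and denote by $\lambda_J$ the speed of the class $J$. Each class has one or two elements. A class $\{i,j\}$ with $A_{ij}>0$ is called *repulsive*. In that case $A_{ii},A_{jj}>0$ and $A_{ij}^2\le A_{ii}A_{jj}$.

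Let $\epsilon\in(0,1)$ be smaller than a quarter of the least gap between the $\lambda_J$. Choose $\mathcal O$ so that, in $\mathcal O$, the functions $u^i,\tilde u^i,\lambda^i,\tilde\lambda^i$ stay within $\epsilon$ of their values at $P$. The constants $C$ and $K$ below do not depend on $\epsilon$, $L$ or $\mathcal C$.

A *$J$-path* is a Lipschitz curve $\gamma$ in $\mathcal C$ with $|\gamma'-\lambda_J|\le\epsilon$. Set
$$f_J=|\ell-\tilde\ell|+\sum_{l\notin J}|z^l|,$$
$$\mathcal N=\sup\frac1t\int_0^tf_J(s,\gamma(s))\,ds,\qquad\mathcal K=\sup\int_0^tf_J(s,\gamma(s))\,\frac{ds}s .$$
The suprema are over all classes $J$, all $t\in(0,\tau]$, and all $J$-paths defined on $[0,t]$. Let $\delta$ be the supremum in $\mathcal C$ of the $|z^i|$ with $i$ in a repulsive class, and $\delta=0$ if there is no such class. The numbers $\mathcal N$ and $\delta$ are finite, and $\mathcal N\le\mathcal K$.

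**Step 1 (Gradient bound in a repulsive class).** Let $J$ be repulsive and $i\in J$. Let $\varepsilon_l$ be the sign of $\lambda_J-\lambda^l(P)$, and put $\omega=\exp\big(K\sum_{l\notin J}\varepsilon_l(u^l-u^l(P))\big)$. As in Lemma 2.2, for $K$ large,
$$\partial_t\omega+\partial_x(\lambda^i\omega)\ge\omega\sum_{j\in J}A_{ij}\partial_xu^j\ge C^{-1}\partial_xu^i .$$
We integrate between the backward level curves of $u^i$ issued from two points $x<y$ of $\mathcal C(t)$. This gives
$$0\le u^i(t,y)-u^i(t,x)\le\frac Ct\,(y-x). \tag{5.1}$$

**Step 2 (The bound $\delta\le C\mathcal K$).** Let $J$ be repulsive, and set $m=\max_{i\in J}\sqrt{A_{ii}}\,|z^i|$. Fix $(t,x)\in\mathcal C$ with $t>0$, and choose $i\in J$ and a sign $\varsigma$ with $m=\varsigma\sqrt{A_{ii}}\,z^i$ at this point. If $j$ is the other index of $J$, then $|A_{ij}z^j|\le A_{ii}|z^i|$. Hence
$$\varsigma(\lambda^i-\tilde\lambda^i)\ge-Cf_J\quad\text{at }(t,x).$$

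Let $X$ and $\tilde X$ be level curves of $u^i$ and $\tilde u^i$ through $(t,x)$. At time $t-h$ we have $\varsigma(X-\tilde X)\le Chf_J(t,x)+o(h)$. Also,
$$z^i(t,x)=z^i(t-h,\tilde X)+u^i(t-h,X)-u^i(t-h,\tilde X).$$
By (5.1),
$$m(t,x)\le m\big(t-h,\tilde X(t-h)\big)+\frac{Ch}t\,f_J(t,x)+o(h). \tag{5.2}$$

Given $\epsilon'>0$, consider the times $s\in(0,t]$ for which some $J$-path on $[s,t]$ ending at $(t,x)$ satisfies
$$m(t,x)\le m(s,\gamma(s))+\int_s^t\Big(\frac{Cf_J(\sigma,\gamma(\sigma))}\sigma+\epsilon'\Big)d\sigma .$$
If the infimum of these times were positive, it would be attained, by the Arzelà–Ascoli theorem. We could then prolong the path using (5.2). So the infimum is $0$. Since $m=0$ on the base, we get $m(t,x)\le C\mathcal K+\epsilon't$. Thus $\delta\le C\mathcal K$.

**Step 3 (A balance law for each class).** Put $\bar\lambda^i=\frac12(\lambda^i+\tilde\lambda^i)$ and $\rho^i=\frac12\partial_x(u^i+\tilde u^i)$. Subtracting the equations, we find
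$$\partial_t|z^i|+\partial_x(\bar\lambda^i|z^i|)=\sum_{j\ne i}A_{ij}\big(\rho^j|z^i|-\mathrm{sgn}(z^i)z^j\rho^i\big)-\mathrm{sgn}(z^i)(\ell^i-\tilde\ell^i)\rho^i .$$
We sum over $i$ in a class $I$. If $I=\{i,j\}$, the terms internal to $I$ add up to
$$A_{ij}\Big[\rho^j\big(|z^i|-\mathrm{sgn}(z^j)z^i\big)+\rho^i\big(|z^j|-\mathrm{sgn}(z^i)z^j\big)\Big].$$
This is non-positive if $A_{ij}\le0$, and at most $C\delta(\rho^i+\rho^j)$ if $I$ is repulsive.

By (2.1), the terms $\rho^l|z^i|$ with $l\notin I$ are absorbed by the weight
$$\omega=\exp\Big(-K\sum_{l\notin I}\varepsilon_l\big(u^l+\tilde u^l-2u^l(P)\big)\Big),\qquad\varepsilon_l=\mathrm{sgn}\big(\lambda_I-\lambda^l(P)\big).$$
Set $z_I=\omega\sum_{i\in I}|z^i|$ and $q_I=\omega\sum_{i\in I}\bar\lambda^i|z^i|$. We obtain
$$\partial_tz_I+\partial_xq_I\le C(f_I+\delta)\sum_{i\in I}\rho^i,\qquad|q_I-\lambda_Iz_I|\le\epsilon z_I. \tag{5.3}$$

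Let $D\subset\mathcal C\cap\{t\le s\}$ be a region that contains the past of every $I$-path meeting it, and let $B$ be its base. For $i\in I$, the level curves of $u^i$ and $\tilde u^i$ are $I$-paths while they are in $\mathcal C$. Taking the level as integration variable in place of $x$, we get
$$\iint_D(f_I+\delta)\sum_{i\in I}\rho^i\le s\,(\mathcal N+\delta)\sum_{i\in I}\operatorname*{osc}_Bu^i(0,\cdot). \tag{5.4}$$

**Step 4 (The bound on $\mathcal K$).** Let $\gamma$ be a $J$-path on $[0,t]$, and let $I\ne J$. We use coordinates in which $\lambda_J=0$ and $\gamma(0)=0$. By symmetry, assume that $v=\lambda_I>0$, so that $v\ge4\epsilon$.

For $s\le t$, let $D_s$ be the region bounded by:

- the arc $\gamma|_{[s/2,s]}$;
- the backward line of slope $v+\epsilon$ from $(s,\gamma(s))$;
- the backward line of slope $v-\epsilon$ from $(s/2,\gamma(s/2))$;
- the axis $\{t=0\}$.

Its base $B_s$ lies in the base of $\mathcal C$ and in $[-2vs,-vs/4]$. No flux enters through the two lines, and the flux leaving through the arc is at least $vz_I/2$. So (5.3) and (5.4) give
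$$\int_{s/2}^sz_I(\sigma,\gamma(\sigma))\,\frac{d\sigma}\sigma\le C(\mathcal N+\delta)\sum_{i\in I}\operatorname*{osc}_{B_s}u^i(0,\cdot).$$

For $s=2^{-n}t$, $n\ge0$, each point belongs to at most four of the intervals $B_s$. Since $u^i(0,\cdot)$ is monotone, the oscillations add up to at most $C\epsilon$. Summing over $n$ and over $I\ne J$, we conclude that
$$\mathcal K\le C\epsilon(\mathcal N+\delta)+L\tau .$$

In particular $\mathcal K$ is finite. By Step 2, $\mathcal N+\delta\le C\mathcal K$. So, for $\epsilon$ small enough, $\mathcal N+\delta\le CL\tau$. It remains to integrate (5.3) over the part of $\mathcal C$ below time $t$ and to use (5.4). $\square$

**Proof of Theorem 1.4:** On the line, $\ell=\tilde\ell$. Fix a large trapezoid based at time $0$, and let $t_0$ be the largest time up to which $z=0$ in it. If $t_0$ is not its top time, we apply Proposition 5.1 with $L=0$ near each point of its section at time $t_0$, using bases contained in that section. Finitely many such trapezoids show that $z=0$ for a short time after $t_0$. This is a contradiction, so $z=0$.

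In the periodic setting, let $t_0$ be the largest time up to which $z=0$, and suppose $t_0<T$. The quantity
$$G(\tau)=\sup_{0<t-t_0\le\tau}\frac1{t-t_0}\int_0^1|z(t,x)|\,dx$$
is finite, because $|\partial_tu^i|\le M\partial_xu^i$ and likewise for $\tilde u$. We can take $L=C\,G(\tau)$ in Proposition 5.1. Covering one period by finitely many trapezoids gives $G(\tau)\le C\tau G(\tau)$ for all small $\tau$. So $G(\tau)=0$ for small $\tau$, which is a contradiction. $\square$

## 6 Appendix: The dislocation models

We recall the setting of [7, Section 5]. There are $N$ slip systems and $d=2N$ plastic displacements $u^k$. Each comes with a symmetric traceless $2\times2$ matrix $\varepsilon^{0,k}$ and a constant $\mu^k>0$, where $\varepsilon^{0,k+N}=-\varepsilon^{0,k}$ and $\mu^{k+N}=\mu^k$. The displacement $v$, the stress $\sigma$ and the $u^k$ depend only on $t$ and $x=x_1+x_2$. They satisfy
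$$\sigma=\Lambda\Big(\varepsilon(v)-\sum_k\varepsilon^{0,k}u^k\Big),\qquad\operatorname{div}\sigma=0,\qquad\mu^k\partial_tu^k=(\sigma:\varepsilon^{0,k})\,\partial_xu^k,$$
where $\Lambda$ is positive definite on symmetric matrices.

In [7, Lemma 5.1] the stress is eliminated in the form
$$-\sigma:\varepsilon^{0,i}=(Au)_i+\Big(Q\int_0^1u\,dx\Big)_i .$$
This gives the *periodic model*. The *non-periodic model* is obtained by dropping the term with $Q$.

**Lemma 6.1 (The matrix has rank at most one).** *Let $H=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$ and $h_k=H:\varepsilon^{0,k}$. Then $A_{ik}=h_ih_k/(H:\Lambda^{-1}H)$.*

**Proof of Lemma 6.1:** The equation $\operatorname{div}\sigma=0$ says that $\sigma_{11}+\sigma_{12}$ and $\sigma_{12}+\sigma_{22}$ do not depend on $x$. So $\sigma=s(t,x)H+\sigma^0(t)$ for a scalar function $s$.

Since $v$ depends only on $x_1+x_2$, we have $H:\varepsilon(v)=0$. Applying $H:\Lambda^{-1}$ to the constitutive law gives
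$$s\,(H:\Lambda^{-1}H)=-\sum_kh_ku^k,$$
up to a function of $t$. Finally, $-\sigma:\varepsilon^{0,i}=-sh_i$, again up to a function of $t$. $\square$

In the unknowns $\mu^ku^k$, the non-periodic model therefore has the speeds (1.2), with
$$a_k=\frac{h_k}{\mu^k\sqrt{H:\Lambda^{-1}H}} .$$
The periodic model, and the non-periodic model with a uniform applied stress added to $\sigma$, take the form (1.4).

Since $\varepsilon^{0,k}$ is traceless, in all these models the $k$-th speed is
$$\lambda^k=-p^k\cdot(\sigma_{12},\ \sigma_{11}-\sigma_{22}),\qquad p^k=\frac1{\mu^k}\big(2\varepsilon^{0,k}_{12},\ \varepsilon^{0,k}_{11}\big), \tag{6.1}$$
and $\sigma_{11}-\sigma_{22}$ does not depend on $x$. Our geometric condition is:

- **(G)** No three of the points $p^1,\dots,p^d$ lie on a line.

For a Burgers vector $b^k$ with slip direction $(\cos\theta_k,\sin\theta_k)$, we have $1/\mu^k=\cos\theta_k+\sin\theta_k$ and
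$$p^k=\pm|b^k|\,(\cos\theta_k+\sin\theta_k)\big(\cos2\theta_k,\ -\tfrac12\sin2\theta_k\big).$$
This analytic curve is not contained in a line. Hence (G) fails only on a finite union of proper analytic sets of angles $(\theta_1,\dots,\theta_N)$, which has measure zero.

**Proof of Corollary 1.6:** Part (i) is Theorem 1.2. By (6.1) and (G), three speeds cannot be equal while $\sigma_{11}\ne\sigma_{22}$. So Theorem 1.4 gives (iii).

In the non-periodic model, $\sigma_{11}-\sigma_{22}$ is the corresponding component of the applied stress. If it is non-zero, uniqueness in (ii) follows from Theorem 1.4. If it is zero, the constant vector $\ell$ is a multiple of $a$. It is then removed by adding a constant vector to $u$, and Theorem 1.2 applies. In both cases (H1) and (H2) hold, so existence follows from [7]. $\square$
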